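\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Precolouring extension of Vizing's theorem at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Albertson and Moore conjectured that, in a simple graph of maximum degree $\Delta$, any precolouring from $\Delta+1$ colours of edges at pairwise distance at least $3$ extends to a proper $(\Delta+1)$-edge-colouring. Gir\~ao and Kang proved this with $9$ in place of $3$. We strengthen their theorem by showing that distance $3$ is enough between any two precoloured edges, unless one of them lies in a triangle whose third vertex has degree $\Delta$. In particular, the conjecture holds for all triangle-free graphs. We also extend precolourings of induced matchings from $\Delta+k$ colours whenever no vertex sends more than $k$ edges to the matching. Both results rest on a new invariant of edge-colourings, a family of forests on the palette that can be maintained under Kempe changes.
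\end{abstract}

\section{Introduction}

Imagine that the links of a network must be tested in rounds, each node taking part in at most one test per round, and that a few of the tests have had their rounds fixed in advance. When can the remaining tests be arranged without any additional rounds? In the language of graphs, we are given some precoloured edges and ask whether they are part of a proper edge-colouring from a small palette.

The natural size for the palette comes from the theorem of Vizing~\cite{Viz64} and Gupta~\cite{Gup74}: a multigraph with maximum degree $\Delta$ and maximum edge multiplicity $\mu$ has a proper edge-colouring from $[\Delta+\mu]=\{1,\dots,\Delta+\mu\}$. The question is how far apart the precoloured edges must be for this palette still to suffice. Here the \emph{distance} between two edges is the least length of a path from an endpoint of one to an endpoint of the other.

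Albertson and Moore~\cite{AlMo01} conjectured that distance $3$ suffices for simple graphs. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS18} conjectured that distance $2$ suffices for all multigraphs, and showed that distance $1$ does not. Gir\~ao and Kang~\cite{GiKa19} proved that distance $9$ suffices, and that $5$ does if there is no cycle of length $5$. Using the Goldberg--Seymour theorem, Cao, Chen, Jing, Qi and Shan~\cite{CCJQS22} later reached distance $3$ for multigraphs with $\mu\ge2$. For simple graphs, the bounds of Gir\~ao and Kang have to our knowledge not been improved.

In this paper we reach the distance conjectured by Albertson and Moore for all precoloured edges except those in one kind of triangle.

For context, one additional colour makes the problem much easier: distance $3$ then suffices by a theorem of Albertson~\cite{Alb98} on vertex-colourings. Without the additional colour, Berge and Fournier~\cite{BeFo91} showed that any matching may be precoloured, provided that all of its edges receive the same colour. The conjecture of Edwards \emph{et al.} is known for bipartite multigraphs, subcubic multigraphs and planar graphs of large maximum degree~\cite{EGHKPS18}.

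Call an edge of a simple graph of maximum degree $\Delta$ \emph{heavy} if it lies in a triangle whose third vertex has degree $\Delta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a simple graph of maximum degree $\Delta$. Let $M$ be a set of edges, any two of which are at distance at least $3$, $7$ or $9$, according as neither, exactly one or both of them are heavy. Then every precolouring of $M$ from $[\Delta+1]$ extends to a proper edge-colouring of $G$ from $[\Delta+1]$.
\end{theorem}

\noindent
This contains the main theorem of~\cite{GiKa19} for simple graphs, the case left untouched by~\cite{CCJQS22}. It proves the conjecture of Albertson and Moore whenever no precoloured edge lies in a triangle, and so for every triangle-free graph. It does not settle the whole conjecture: between two heavy edges we still require distance $9$.

The main ingredient is a theorem on prescribing missing colours. A colour is \emph{missing} at a vertex if no edge at that vertex has it.

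\begin{theorem}\label{thm:missing}
Let $K$ and $\mu$ be positive integers, let $H$ be a multigraph with edge multiplicities at most $\mu$, and let $S$ be an independent set of $H$. For $x\notin S$, let $t(x)$ be the number of edges between $x$ and $S$. Suppose that
\[
d_H(s)\le K-\mu-1\quad(s\in S)
\qquad\text{and}\qquad
d_H(x)+\max\{\mu,t(x)\}\le K\quad(x\notin S).
\]
Then $H-S$ has a proper edge-colouring $\varphi$ from $[K]$ with the following property. For every $c:S\to[K]$, the colouring $\varphi$ extends to a proper edge-colouring of $H$ from $[K]$ in which $c(s)$ is missing at $s$ for each $s\in S$.
\end{theorem}

\noindent
Note that $\varphi$ does not depend on $c$. This is the point of our approach: a Kempe change can spoil a particular prescription, so we work with a structure that accommodates all prescriptions at once.

In outline, we reserve for each edge $xs$ with $s\in S$ two colours missing at $x$, and regard the pairs reserved at $s$ as the edges of a graph on the palette. If this graph is a forest, then $s$ can be made to miss any colour we like. After Kempe chains are linked together suitably, switching them keeps these graphs acyclic. If there is a cycle that no switch destroys, then its colours can be moved around the palette almost at will, and we use this freedom to destroy or lengthen it.

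Offering each edge at a vertex two colours goes back to the proof of Vizing's theorem by Ehrenfeucht, Faber and Kierstead~\cite{EFK84}. Our graphs on the palette are undirected relatives of the digraphs used to describe Vizing fans in~\cite{Kos14,BDKLN23}. For the heavy edges in Theorem~\ref{thm:main} we use the method of Gir\~ao and Kang~\cite{GiKa19}, who minimise one colour class and shorten alternating paths by means of fans. We show that this can be done while the forests are kept intact.

Theorem~\ref{thm:missing} also applies at distance $2$, which is not reached in~\cite{GiKa19} or~\cite{CCJQS22}. We write $V(M)$ for the set of endpoints of the edges of $M$.

\begin{theorem}\label{thm:induced}
Let $G$ be a multigraph of maximum edge multiplicity $\mu$ and maximum degree $\Delta$, and let $k\ge\mu$. Let $M$ be a matching such that no edge outside $M$ has both endpoints in $V(M)$, and each vertex outside $V(M)$ sends at most $k$ edges to $V(M)$. Then every precolouring of $M$ from $[\Delta+k]$ extends to a proper edge-colouring of $G$ from $[\Delta+k]$.
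\end{theorem}

\noindent
Taking $k=\mu$ confirms the conjecture of Edwards \emph{et al.} for these matchings.

\section{Proofs}

Apart from the theorem of Vizing and Gupta, the proofs are self-contained. We begin with the definitions that they share.

Let $H$, $S$, $K$ and $\mu$ be as in Theorem~\ref{thm:missing}, and put $H'=H-S$. A \emph{system} consists of a proper edge-colouring $\varphi$ of $H'$ from $[K]$ together with, for each edge $xs$ of $H$ with $s\in S$, a \emph{pair} of two colours missing at $x$ under $\varphi$. We say that this pair is \emph{at} $x$, and we require the pairs at any one vertex to be disjoint. For $s\in S$, let $T_s$ be the multigraph on the vertex set $[K]$ whose edges are the pairs of the $d_H(s)$ edges at $s$. The system is \emph{acyclic} if every $T_s$ is a forest. (Two parallel edges count as a cycle.)

\begin{lemma}\label{lem:root}
The colouring $\varphi$ of an acyclic system has the property stated in Theorem~\ref{thm:missing}.
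\end{lemma}

\begin{proof}
Root each component of $T_s$, taking $c(s)$ as the root of its component. Colour each edge at $s$ with the member of its pair that is further from the root. The colours used at $s$ are distinct and differ from $c(s)$. The new colours at a vertex $x\notin S$ were missing at $x$, and they are distinct because the pairs at $x$ are disjoint.
\end{proof}

A \emph{slot} of a system is an ordered pair $(x,\alpha)$ such that $x\notin S$ and $\alpha$ is missing at $x$. The slot is \emph{free} if $\alpha$ belongs to no pair at $x$. Otherwise it corresponds to one end of one edge of some $T_s$.

Fix two colours $\alpha$ and $\beta$, and consider the slots with these colours. For each such slot, the maximal path of $H'$ that starts at its vertex and alternates between $\alpha$ and $\beta$ leads to another such slot, its \emph{partner}. (If $x$ misses both colours, then the path is trivial and $(x,\alpha)$ and $(x,\beta)$ are partners.) Next, for each $s$ such that $\alpha$ and $\beta$ are in the same component of $T_s$, choose one path between them in $T_s$, and \emph{link} the two slots corresponding to the two ends of this path.

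Every slot has one partner and at most one link, so partnerships and links arrange the slots into paths and cycles. We call these the \emph{$(\alpha,\beta)$-chains}. The ends of the chains are exactly the unlinked slots; in particular, every free slot is the end of a chain. To \emph{switch} a chain is to interchange $\alpha$ and $\beta$ on the alternating path between each two partners in the chain, and also in each slot of the chain, updating the pairs accordingly. The result is again a system.

\begin{lemma}\label{lem:switch}
Switching a chain does not increase the number of components of any $T_s$. In particular, if $T_s$ is a forest, then it remains one.
\end{lemma}

\begin{proof}
The multigraph obtained from $T_s$ by identifying $\alpha$ and $\beta$ is unaffected by the switch. It is therefore enough to show that, if $\alpha$ and $\beta$ were in the same component of $T_s$, then they still are. The slots at the two ends of the chosen path are linked, so either both are switched or neither is. In each case this path still joins $\alpha$ to $\beta$. The last assertion follows because the number of edges of $T_s$ does not change.
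\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
By Lemma~\ref{lem:root}, it suffices to show that \emph{there is an acyclic system}. We use induction on the number of edges incident with $S$. If there are none, then we apply the theorem of Vizing and Gupta to $H'$, which has maximum degree at most $K-\mu$.

Otherwise, delete one edge incident with $S$. The hypotheses still hold, so the smaller multigraph has an acyclic system. Every $x\notin S$ misses exactly
\begin{equation}\label{eq:miss}
K-d_H(x)+t(x)\ge 2t(x)
\end{equation}
colours in $H'$, so we can assign a pair to the deleted edge as well. This gives a system for $H$ in which the multigraphs $T_s$ contain at most one cycle between them.

Suppose for a contradiction that there is no acyclic system. Among the systems with exactly one cycle, call \emph{extremal} those in which the cycle is longest. Take an extremal system. Let its cycle $Z$ have length $\ell$ and lie in $T_s$, and let $F$ be obtained from $T_s$ by deleting the edges of $Z$. Then $F$ is a forest with $K-d_H(s)+\ell\ge\ell+2$ components. By the \emph{tree} of a colour we always mean its component in $F$.

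Place a \emph{counter} on each of the $\ell$ vertices of $Z$. As $Z$ is the only cycle, the counters lie in distinct trees. Hence at least two trees are \emph{vacant}, that is, contain no counter.

To \emph{reverse} a path from $\zeta$ to $\gamma$ in a forest on $[K]$ is to interchange $\zeta$ and $\gamma$ in the first and last edges of the path. This does not change the vertex sets of the components of the forest, and it does nothing at all if the path is a single edge.

\begin{claim}\label{cl:move}
Suppose that there is a counter on $\zeta$, and that $\gamma\ne\zeta$ is a colour whose tree is either vacant or the tree of $\zeta$. Then there is a $(\zeta,\gamma)$-chain whose switching has the following effect. It replaces $\zeta$ by $\gamma$ in the two pairs of $Z$ containing $\zeta$. It changes no free slot. In each of the forests $F$ and $T_r$, $r\in S\setminus\{s\}$, it either changes nothing or reverses the path from $\zeta$ to $\gamma$.
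\end{claim}

Note that $\gamma$ is not on $Z$. If the tree of $\gamma$ is vacant, then $T_s$ has no path from $\zeta$ to $\gamma$. Otherwise we use the path in $F$ to define the link for $s$. In both cases the two slots $i$ and $i'$ of $Z$ with colour $\zeta$ are unlinked, so they are ends of chains.

Suppose that the chain of $i$ does not contain $i'$, and switch it. This turns $Z$ into a path of length $\ell$ from $\gamma$ to $\zeta$, and by Lemma~\ref{lem:switch} the new system has at most one cycle. If the tree of $\gamma$ was vacant, then $T_s$ now has fewer components, so the system is acyclic. Otherwise the linked path still joins $\zeta$ to $\gamma$, and it forms with the former $Z$ a cycle of length greater than $\ell$. Both outcomes are impossible.

So $i$ and $i'$ are the two ends of one chain. All the other slots of this chain are linked, and so switching it has the stated effect. This proves the claim.

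\medskip

We call this operation a \emph{move} of the counter from $\zeta$ to $\gamma$, and say that it \emph{avoids} all other colours. It produces another extremal system, whose trees have the same vertex sets as before. We continue to write $Z$, $F$ and $\varphi$ for the current objects.

A \emph{spare set} at a vertex $y\notin S$ is either a pair at $y$ that is not an edge of $Z$, or a singleton $\{\beta\}$ such that $(y,\beta)$ is free. We follow a spare set $\sigma$ through a sequence of moves, during which its colours may change. If $\sigma=\{\beta,\beta'\}$ is a pair, then it is an edge of $F$ or of some forest $T_r$. Deleting it splits its component of that forest into two \emph{sides}, the side of $\beta$ and the side of $\beta'$. A singleton has no sides. By Claim~\ref{cl:move}, a move from $\zeta$ to $\gamma$ has the following properties.
\begin{enumerate}
\item[(i)] A colour of $\sigma$ other than $\zeta$ and $\gamma$ remains in $\sigma$.
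\item[(ii)] If $\zeta$ and $\gamma$ are not on opposite sides of $\sigma$, or if $\sigma=\{\zeta,\gamma\}$, then $\sigma$ and the vertex sets of its sides are unchanged.
\end{enumerate}

\begin{claim}\label{cl:meet}
Given a counter and a spare set $\sigma$, there is a sequence of moves after which the counter is on a colour of $\sigma$. If $\eps$ is a colour that is neither on $Z$ nor in $\sigma$, then the moves can be chosen to avoid $\eps$.
\end{claim}

We first arrange that some colour $\beta\in\sigma$ has a vacant tree. Suppose that none has. As two trees are vacant, we may pick a colour $\gamma\ne\eps$ in a vacant tree. Choose $\beta\in\sigma$ such that $\beta$ and $\gamma$ are not on opposite sides of $\sigma$. Move the counter in the tree of $\beta$ to $\gamma$. Then $\beta$ remains in $\sigma$, by (ii) if that counter was on $\beta$ and by (i) otherwise, and its tree is now vacant.

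Let $\alpha$ be the current position of the given counter. If $\alpha$ and $\beta$ are not on opposite sides, then we move the counter to $\beta$ and are done by (ii). So suppose that $\sigma=\{\beta,\beta'\}$ and that $\alpha$ is on the side of $\beta'$.

If the tree of $\beta'$ contains some other counter, we take that counter to $\beta$ as follows. If it is on the side of $\beta'$, we move it to $\beta'$ (unless it is already there) and then to $\beta$. If not, we move it directly to $\beta$. By (ii), these moves change neither $\sigma$ nor its sides.

Now the tree of $\beta'$ is either vacant or the tree of $\alpha$. We move the given counter to $\beta'$, unless it is already there, and are done by (ii). None of the moves involved $\eps$. This proves the claim.

\medskip

Fix a pair $\tau$ of $Z$, and let $x$ be the vertex that it is at.

\begin{claim}\label{cl:edge}
There is an edge $xy$ of $H'$ with a spare set at $y$. Moreover, after some moves, the colour of this edge is not on $Z$.
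\end{claim}

There is no spare set at $x$ itself. Otherwise, by Claim~\ref{cl:meet}, we could make it share a colour with $\tau$, contrary to the definition of a system. So every colour missing at $x$ belongs to a pair of $Z$ at $x$. It follows that $d_{H'}(x)=K-2t(x)$, and that all $t(x)$ edges from $x$ to $S$ end at $s$, whence $t(x)\le\mu$.

Suppose that no neighbour $y$ of $x$ in $H'$ has a spare set. Then each such $y$ has equality in~\eqref{eq:miss}, so it has $t(y)=K-d_H(y)\ge\mu$ pairs, all of them on $Z$. There are at least $d_{H'}(x)/\mu$ such neighbours. Hence
\[
\ell\ge t(x)+d_{H'}(x)=K-t(x)\ge K-\mu>d_H(s),
\]
which is absurd. This gives the edge $xy$.

If there is a counter on $\varphi(xy)$, apply Claim~\ref{cl:meet} to this counter and a spare set at $y$. At the end of the resulting sequence of moves the counter is on a colour missing at $y$, and hence not on $\varphi(xy)$. Stop after the first move that separates the counter from $\varphi(xy)$. Until then, moves of other counters avoid $\varphi(xy)$. So the separating move is a move of this counter, in which $xy$ keeps the colour that the counter leaves. That colour is no longer on $Z$. This proves the claim.

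\medskip

Let $\eps=\varphi(xy)$, and let $\sigma$ be a spare set at $y$. Then $\eps$ is neither on $Z$ nor in $\sigma$. All further moves will avoid $\eps$, so these facts persist.

\begin{claim}\label{cl:ready}
After further moves, there is a colour $\alpha\in\tau\cap\sigma$ such that
\begin{enumerate}
\item[\textup{(a)}] the tree of $\eps$ contains no counter, except possibly the one on $\alpha$; and
\item[\textup{(b)}] if $\sigma=\{\alpha,\beta\}$ is a pair, then $\eps$ is not on the side of $\beta$.
\end{enumerate}
\end{claim}

By Claim~\ref{cl:meet}, we may bring one of the two counters of $\tau$ to a colour $\alpha\in\sigma$. If the tree of $\eps$ contains another counter, move that counter to a vacant tree. By (i) we still have $\alpha\in\sigma$, and now (a) holds.

Suppose that (b) fails, so $\sigma=\{\alpha,\beta\}$ and $\eps$ is on the side of $\beta$. If the tree of $\beta$ contains a counter on some $\zeta\ne\alpha$, move it to a colour $\gamma$ in a vacant tree that does not contain $\eps$. This preserves (a). If the move changes $\sigma$, then $\zeta=\beta$ by (i), and the path from $\beta$ to $\gamma$, whose first edge is $\sigma$, has been reversed. In that case $\sigma=\{\alpha,\gamma\}$, and the former side of $\beta$, which contains $\eps$, has become part of the side of $\alpha$. So (b) holds.

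Thus, if (b) still fails, then $\sigma=\{\alpha,\beta\}$, the colour $\eps$ is on the side of $\beta$, and the tree of $\beta$ is either vacant or the tree of $\alpha$. Move the counter from $\alpha$ to $\beta$. By (ii), neither $\sigma$ nor its sides change. Now (a) and (b) hold with the names $\alpha$ and $\beta$ interchanged. This proves the claim.

\medskip

Both $x$ and $y$ miss $\alpha$. Recolour $xy$ with $\alpha$, and replace $\alpha$ by $\eps$ in both $\tau$ and $\sigma$. This gives a new system.

If $\sigma$ is a pair, then by (b) the forest containing it remains a forest. If that forest is $F$, then the side of $\beta$, which contains no counter, has been detached from the tree of $\alpha$ and attached at $\eps$. So in every case the $\ell$ colours of $Z$ still lie in distinct trees of the forest $F$, and (a) still holds.

The new $T_s$ consists of $F$, the path $Z-\tau$ from $\alpha$ to its other end $\alpha'$, and the edge $\{\alpha',\eps\}$. The first two of these together form a forest. If the tree of $\eps$ is vacant, then the new system is therefore acyclic. Otherwise it has exactly one cycle, made up of $Z-\tau$, the edge $\{\alpha',\eps\}$ and the path in $F$ from $\eps$ to $\alpha$. Since $\eps\ne\alpha$, this cycle is longer than $Z$. In both cases we have a contradiction, and the proof is complete.
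\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is convenient to rename the colours $0,1,\dots,\Delta$. Let $\Phi$ be the precolouring. Let $M_2$ be the set of heavy edges of $M$, and let $M_1=M\setminus M_2$. Put $S=V(M_1)$, let $H$ be obtained from $G$ by deleting the edges of $M$, and let $H'=H-S$. All distances are measured in $G$.

The set $S$ is independent in $H$, and its vertices have degree at most $\Delta-1$ in $H$. A vertex $x\notin S$ has at most two neighbours in $S$. If it has two, then they are the endpoints of an edge of $M_1$, and so $d_G(x)\le\Delta-1$. Thus the hypotheses of Theorem~\ref{thm:missing} hold with $K=\Delta+1$ and $\mu=1$, and its proof provides an acyclic system. Call an acyclic system \emph{optimal} if it has as few edges of colour $0$ as possible.

The next claim is Vizing's fan argument, with chains in place of ordinary Kempe chains.

\begin{claim}\label{cl:fan}
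In an optimal system, let $xy$ be an edge of $H'$ of colour $0$, where $y$ is at distance at least $3$ from $S$. By recolouring only edges at $y$, we can obtain an optimal system in which the edge of colour $0$ at $y$ is $yz$, for some $z\ne x$ of degree $\Delta$ in $H'$. In particular, $x$ then misses $0$.
\end{claim}

There are no pairs at $y$ or at its neighbours, so all slots at these vertices are free. Take a maximal sequence $x=x_0,x_1,\dots,x_k$ of distinct neighbours of $y$ such that $\varphi(yx_h)$ is missing at $x_{h-1}$ for $1\le h\le k$. To \emph{shift to $x_i$} is to give $yx_{h-1}$ the former colour of $yx_h$ for $1\le h\le i$, leaving $yx_i$ uncoloured.

Suppose first that $x_k$ misses no nonzero colour. Then $x_k$ has degree $\Delta$ in $H'$ and misses $0$, and in particular $k\ge1$. We shift to $x_k$ and colour $yx_k$ with $0$, as required.

It remains to rule out that $x_k$ misses some $\alpha\ne0$. If $y$ also misses $\alpha$, then shifting to $x_k$ and colouring $yx_k$ with $\alpha$ contradicts optimality. So, by maximality, $\alpha=\varphi(yx_j)$ for some $1\le j<k$. As $y$ has degree at most $\Delta$ and has an edge of colour $0$, it misses some $\beta\ne0$.

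Each of the three slots $(y,\beta)$, $(x_{j-1},\alpha)$ and $(x_k,\alpha)$ is an end of an $(\alpha,\beta)$-chain. Let $i=k$ if the first two lie in the same chain, and let $i=j-1$ otherwise. Then the chain of $(x_i,\alpha)$ is not the chain of $(y,\beta)$; switch it. The system remains acyclic by Lemma~\ref{lem:switch}, no edge at $y$ changes colour, and $x_i$ now misses $\beta$. Moreover, $x_{h-1}$ still misses $\varphi(yx_h)$ for $1\le h\le i$. This is clear for $h\ne j$, while $h=j$ occurs only if $i=k$, in which case $(x_{j-1},\alpha)$ was not switched. Shifting to $x_i$ and colouring $yx_i$ with $\beta$ now contradicts optimality. This proves the claim.

\medskip

For an edge $e$, let $B_r(e)$ be the set of vertices within distance $r$ of an endpoint of $e$. If $e\in M_2$, then every vertex of $B_4(e)$ is at distance at least $3$ from $S$, and so may play the role of $y$ in Claim~\ref{cl:fan}.

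Start with an optimal system. If some $u\in V(M_2)$ has an edge $uy$ of colour $0$, apply Claim~\ref{cl:fan} to it. Vertices of $V(M_2)$ have degree less than $\Delta$ in $H'$, so no application of the claim gives an edge of colour $0$ to such a vertex that did not have one. We may therefore assume, now and after all later applications, that every vertex of $V(M_2)$ misses $0$ in $H'$. Give colour $0$ to the edges of $M_2$, to obtain a proper edge-colouring of $H'+M_2$.

For $e\in M_2$ with $\Phi(e)\ne0$, let $\Gamma_e$ be the component containing $e$ of the subgraph of $H'+M_2$ formed by the edges of colours $0$ and $\Phi(e)$.

\begin{claim}\label{cl:short}
By applying Claim~\ref{cl:fan} at most twice, each time with $y\in B_4(e)$, we can ensure that all vertices of $\Gamma_e$ lie in $B_3(e)$.
\end{claim}

Write $e=uv$ and $c=\Phi(e)$. If $u$ has an edge $ux$ of colour $c$, and $x$ has an edge $xy$ of colour $0$, then we apply Claim~\ref{cl:fan} to $xy$. After this, in every case, $\Gamma_e$ is a path with an end $w\in B_1(e)$: either $w=u$ misses $c$, or $uw$ has colour $c$ and $w$ misses $0$.

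Let $v,x_1,y_1,x_2,y_2,\dots$ be the part of this path on the other side of $e$, so that the edges $x_iy_i$ have colour $0$. If every $y_i$ is adjacent to $w$, then the path lies in $B_3(e)$ already. Otherwise, let $i$ be least such that $y_i$ is not adjacent to $w$. The subpath $P$ from $w$ to $x_i$ lies in $B_3(e)$, and $y_i\in B_4(e)$. By the distance condition, $x_iy_i\notin M_2$. Apply Claim~\ref{cl:fan} with $x=x_i$ and $y=y_i$. This recolours no edge of $P$ and no edge at $w$, and it makes $x_i$ miss $0$. Hence $\Gamma_e=P$. This proves the claim.

\medskip

Apply Claim~\ref{cl:short} to each $e\in M_2$ with $\Phi(e)\ne0$ in turn. The edges recoloured on behalf of $e$ have both endpoints in $B_5(e)$. For every other $f\in M_2$, this set is disjoint from $B_3(f)$, because $e$ and $f$ are at distance at least $9$. So components treated earlier are not disturbed, and in the end each $\Gamma_e$ lies in $B_3(e)$.

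These components are vertex-disjoint, each contains just one edge of $M_2$, and none contains a neighbour of $S$. Interchange $0$ and $\Phi(e)$ on each $\Gamma_e$. We obtain a proper edge-colouring of $H'+M_2$ that agrees with $\Phi$ on $M_2$, and the pairs still form an acyclic system with its restriction to $H'$. By Lemma~\ref{lem:root}, we can colour the edges between $S$ and $H'$ so that both endpoints of each $e\in M_1$ miss $\Phi(e)$. None of these edges meets $V(M_2)$. Giving each $e\in M_1$ its colour $\Phi(e)$ completes the proof.
\end{proof}

The heavy edges cannot be handled in the same way as the others, for there need not be a colouring of $G-V(M)$ that serves every precolouring. Take $G=K_5$ and $M=\{uv\}$. Any proper edge-colouring of the triangle $G-\{u,v\}$ from $[5]$ leaves two colours unused, say $4$ and $5$. If $uv$ is precoloured $4$, then each of the three vertices of the triangle must send an edge of colour $5$ to $u$ or to $v$, which is impossible. A proof of the full conjecture of Albertson and Moore must therefore take account of the colours prescribed on the heavy edges.

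Our last theorem follows directly from Theorem~\ref{thm:missing}.

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Let $S=V(M)$ and $K=\Delta+k$, and let $H$ be obtained from $G$ by deleting the edges of $M$. Then $S$ is independent in $H$. We have $d_H(s)\le\Delta-1\le K-\mu-1$ for $s\in S$, and $d_H(x)+\max\{\mu,t(x)\}\le\Delta+k=K$ for $x\notin S$. Apply Theorem~\ref{thm:missing}, taking $c(s)$ to be the colour prescribed on the edge of $M$ at $s$. The resulting colouring of $H$, together with the precolouring, is a proper edge-colouring of $G$.
\end{proof}

\end{document}
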